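\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\title{Mean curvature at infinity for isometric immersions of hyperbolic space with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Hilbert \cite{Hi} proved that the hyperbolic plane has no smooth isometric immersion into $\RR^{3}$. It is a long-standing conjecture that hyperbolic space $\HH^{n}$ has none into $\RR^{2n-1}$. By Cartan \cite{Ca}, such an immersion would have flat normal bundle. The general form of the problem therefore asks whether $\HH^{n}$ can be immersed with flat normal bundle, in any codimension, into a space form of larger curvature.

We do not settle this conjecture. We prove it under hypotheses on the mean curvature that are much weaker than those used before. The earlier growth hypotheses concern the whole of $\HH^{n}$. Ours concern only a set of geodesic rays, or the neighborhoods of a single ray.

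Throughout, $n \geq 2$, the space $\HH^{n}$ has curvature $-1$, and
\[ f : \HH^{n} \longrightarrow Q^{m}_{c}, \qquad c > -1, \]
is a smooth isometric immersion with flat normal bundle into a space form of curvature $c$ and arbitrary dimension $m$. Let $H$ be its mean curvature vector and set
\begin{equation} \label{eqn:h}
 h := n \sqrt{1 + \frac{|H|^{2}}{c+1}} \, .
\end{equation}
Fix a point $o$. For a unit vector $\theta$ at $o$, let $\gamma_{\theta}$ be the geodesic ray with initial velocity $\theta$. Let $\mu$ be the rotation invariant probability measure on the sphere of these vectors. Our first result describes the growth of $H$ along typical rays.

\begin{thm} \label{thm:rays}
\begin{itemize}
\item[(a)] For all $r \geq 2$ and $\epsilon > 0$,
\[ \mu \left\{ \theta \; : \; \int_{0}^{r} h(\gamma_{\theta}(s)) \, ds \leq \epsilon \, e^{r} \right\}
   \leq (8 \epsilon)^{n-1}. \]
\item[(b)] For almost every $\theta$,
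\[ \limsup_{r \to \infty} \, e^{-r} \, |H(\gamma_{\theta}(r))| > 0. \]
\item[(c)] For $\sigma > 0$, the set of $\theta$ with $|H(\gamma_{\theta}(r))| = O(e^{\sigma r})$ has Hausdorff dimension at most $n \sigma$. In particular, the directions in which $H$ grows subexponentially form a set of Hausdorff dimension $0$.
\end{itemize}
\end{thm}

The second result has no exceptional directions. For $Z \subset \HH^{n}$, let $Z_{R}$ denote the open $R$-neighborhood of $Z$.

\begin{thm} \label{thm:sets}
Let $Z$ be one of the following:
\begin{itemize}
\item[(a)] a geodesic ray;
\item[(b)] a horosphere;
\item[(c)] any unbounded connected set, if $n=2$.
\end{itemize}
Then there is a finite $R$ such that $H$ is unbounded on $Z_{R}$.
\end{thm}

Part (a) says that $H$ is nontangentially unbounded at every point of the ideal boundary. Equivalently, the conjecture holds for immersions whose mean curvature is bounded on each tube around one ray. The bound may grow arbitrarily fast with the radius of the tube.

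We recall what was known. Moore \cite{Mo} constructed global principal coordinates in codimension $n-1$. After work of Xavier \cite{Xa} and Pedit \cite{Pe}, Nikolayevsky \cite{Ni} excluded complete hyperbolic manifolds that are not simply connected. For $\HH^{n}$ itself, Bolotov \cite{Bo} excluded bounded mean curvature. The closest earlier result is due to Dajczer, Onti and Vlachos \cite{DOV}: the maximum of the second fundamental form over the ball of radius $r$ grows exponentially. Their proof compares volumes of balls in the hyperbolic metric and in the flat metric of the principal coordinates. That comparison gives the exponent $(n-1)/n$, and it concerns only the maximum over a ball. Theorem~\ref{thm:rays} gives the exponent $1$ along almost every ray. In the opposite direction, Guimar\~{a}es \cite{Gu} has recently constructed smooth isometric immersions of $\HH^{n}$ into $\RR^{2n}$.

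We use the same flat metric. The additional ingredients are an estimate of order $R^{n-1}$, instead of $R^{n}$, for the hyperbolic volume of a flat ball of radius $R$, and an average over the flat translates of a hyperbolic geodesic. An example in the appendix shows that the order $R^{n-1}$ cannot be improved by a local argument.

\section{Principal normals and principal coordinates}

The material in this section is known (cf. \cite{Mo}, \cite{Ni}, \cite{DOV}). We include proofs in order to fix the constants.

Let $g$ be the metric of $\HH^{n}$, let $\alpha$ be the second fundamental form of $f$, and put $\kappa := c+1 > 0$. Since the normal bundle is flat, the shape operators at each point commute. So there is an orthonormal basis $e_{1}, \ldots, e_{n}$ of the tangent space with
\[ \alpha(e_{i}, e_{j}) = \delta_{ij} \, \eta_{i}. \]
The vectors $\eta_{i}$ are the {\it principal normals}. The Gauss equation reads
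\begin{equation} \label{eqn:gauss}
 \langle \eta_{i}, \eta_{j} \rangle = - \kappa \qquad (i \neq j).
\end{equation}
Thus the vectors $(\sqrt{\kappa}, \eta_{i})$ are nonzero and pairwise orthogonal. It follows that the $\eta_{i}$ are distinct, and that $\eta_{i} - \eta_{k}$ and $\eta_{j} - \eta_{k}$ are linearly independent for distinct $i,j,k$.

Near each point, some shape operator therefore has simple eigenvalues. Hence the bases $(e_{1}, \ldots, e_{n})$ as above form a finite covering of $\HH^{n}$. Since $\HH^{n}$ is simply connected, we may take $e_{1}, \ldots, e_{n}$ to be a smooth global frame. Define
\[ v_{i} := \left( 1 + \frac{|\eta_{i}|^{2}}{\kappa} \right)^{-1/2}. \]
By (\ref{eqn:gauss}), $n^{2} |H|^{2} = \sum_{i} |\eta_{i}|^{2} - n(n-1)\kappa$. Therefore $\sum_{i} v_{i}^{-2} = h^{2}$, and so
\begin{equation} \label{eqn:vbounds}
 h^{-1} \leq v_{i} \leq 1.
\end{equation}

\begin{lem} \label{lem:commute}
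The vector fields $v_{1} e_{1}, \ldots, v_{n} e_{n}$ commute.
\end{lem}
{\bf Proof}:
Write $\Gamma_{ij}^{k} := \langle \nabla_{e_{i}} e_{j}, e_{k} \rangle$. Then
\[ (\nabla_{e_{i}} \alpha)(e_{j}, e_{k})
   = \delta_{jk} \nabla^{\perp}_{e_{i}} \eta_{j} + \Gamma_{ij}^{k} (\eta_{j} - \eta_{k}), \]
and by the Codazzi equation this is symmetric in $i$ and $j$. For distinct $i,j,k$ we obtain
$\Gamma_{ij}^{k} (\eta_{j} - \eta_{k}) = \Gamma_{ji}^{k} (\eta_{i} - \eta_{k})$, so $\Gamma_{ij}^{k} = 0$. For $k = j \neq i$ we obtain
\[ \nabla^{\perp}_{e_{i}} \eta_{j} = \Gamma_{ji}^{j} (\eta_{i} - \eta_{j}). \]
Taking the inner product with $\eta_{j}$ and using (\ref{eqn:gauss}) gives $e_{i}(\log v_{j}) = \Gamma_{ji}^{j}$. Hence, for $i \neq j$,
\[ [e_{i}, e_{j}] = \Gamma_{ij}^{i} e_{i} - \Gamma_{ji}^{j} e_{j}
   = e_{j}(\log v_{i}) \, e_{i} - e_{i}(\log v_{j}) \, e_{j}. \]
This is equivalent to $[v_{i} e_{i}, v_{j} e_{j}] = 0$.
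$\Box$

\begin{cor} \label{cor:coord}
There is a diffeomorphism $x : \HH^{n} \to \RR^{n}$ such that the flat metric $g_{0} := \sum_{i} dx_{i}^{2}$ satisfies
\[ g \leq g_{0} \leq h^{2} g. \]
\end{cor}
{\bf Proof}:
The fields $v_{i} e_{i}$ have length at most $1$, so they are complete. They commute and are linearly independent at each point, so they generate a transitive, locally free action of $\RR^{n}$. An orbit map $\RR^{n} \to \HH^{n}$ is then a covering, hence a diffeomorphism. Let $x$ be its inverse. We have $g = \sum_{i} v_{i}^{2} dx_{i}^{2}$, and the inequalities follow from (\ref{eqn:vbounds}).
$\Box$

\medskip
We write $F := x^{-1}$. The first inequality of Corollary~\ref{cor:coord} says that $F : \RR^{n} \to \HH^{n}$ is $1$-Lipschitz. The second gives
\begin{equation} \label{eqn:length}
 |x(p) - x(q)| \leq \int_{\beta} h \, ds
\end{equation}
for every piecewise smooth path $\beta$ from $p$ to $q$, where $s$ is hyperbolic arclength.

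\section{The hyperbolic volume of a flat ball}

We denote hyperbolic volume by $\vol$, and the area of the unit sphere in $\RR^{n}$ by $\omega$. We will use horospherical coordinates $(t,y) \in \RR \times \RR^{n-1}$, in which
\[ g = dt^{2} + e^{2t} |dy|^{2}. \]
The vector field $\partial_{t}$ has length $1$ and divergence $n-1$.

\begin{thm} \label{thm:volume}
Let $E \subset \HH^{n}$ be a measurable set such that $x(E)$ lies in a closed Euclidean ball of radius $R > 0$. Then
\[ \vol(E) \leq \frac{\omega}{n-1} \, R^{n-1}. \]
\end{thm}
{\bf Proof}:
Let $\Omega \supset E$ be the image of the ball under $F$. It is a compact domain with smooth boundary. Applying the divergence theorem to $\partial_{t}$, and then using $g \leq g_{0}$, we get
\[ (n-1) \vol(\Omega) \leq {\rm area}_{g}(\partial \Omega)
   \leq {\rm area}_{g_{0}}(\partial \Omega) = \omega R^{n-1}. \]
$\Box$

\medskip
The same vector field gives a lower bound for volumes of neighborhoods.

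\begin{lem} \label{lem:expand}
For every $K \subset \HH^{n}$ and $R \geq 1$,
\[ \vol(K_{R}) \geq e^{(n-1)(R-1)} \vol(K_{1}). \]
\end{lem}
{\bf Proof}:
The diffeomorphism $(t,y) \mapsto (t+R-1, y)$ moves each point a distance $R-1$, so it maps $K_{1}$ into $K_{R}$. It multiplies volumes by $e^{(n-1)(R-1)}$.
$\Box$

\section{Growth of the mean curvature}

\subsection{Typical rays}

Put $\rho_{\theta}(r) := \int_{0}^{r} h(\gamma_{\theta}(s)) \, ds$. By (\ref{eqn:length}),
\begin{equation} \label{eqn:rho}
 |x(\gamma_{\theta}(s)) - x(o)| \leq \rho_{\theta}(r) \qquad (0 \leq s \leq r).
\end{equation}

\noindent
{\bf Proof of Theorem~\ref{thm:rays}}:
(a) Let $\Theta(r, \epsilon)$ be the closed set of those $\theta$ with $\rho_{\theta}(r) \leq \epsilon e^{r}$. Let $E$ be the union of the segments $\gamma_{\theta}([0,r])$ over $\theta \in \Theta(r,\epsilon)$. By (\ref{eqn:rho}), $x(E)$ lies in a ball of radius $\epsilon e^{r}$. Computing $\vol(E)$ in polar coordinates and applying Theorem~\ref{thm:volume}, we obtain
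\[ \omega \, \mu(\Theta(r,\epsilon)) \int_{0}^{r} \sinh^{n-1} s \, ds
   \leq \frac{\omega}{n-1} (\epsilon e^{r})^{n-1}. \]
For $r \geq 2$ the integral is at least $\sinh^{n-1}(r-1) \geq (e^{r}/8)^{n-1}$. This proves (a).

(b) Suppose that $|H(\gamma_{\theta}(r))| = o(e^{r})$. Then $\rho_{\theta}(r) = o(e^{r})$ by (\ref{eqn:h}). So for each $\epsilon > 0$, the vector $\theta$ lies in $\Theta(k,\epsilon)$ for all large integers $k$. By (a) and Fatou's lemma, the set of such $\theta$ has measure at most $(8\epsilon)^{n-1}$. Since $\epsilon$ is arbitrary, it has measure $0$.

(c) The set in question is contained in the union, over positive integers $M$, of the sets
\[ S_{M} := \{ \theta \; : \; \rho_{\theta}(k) \leq M e^{\sigma k} \mbox{ for all integers } k \geq 1 \}. \]
Fix $M$ and $k$. By (\ref{eqn:rho}), the points $x(\gamma_{\theta}(k))$ with $\theta \in S_{M}$ lie in a ball of radius $M e^{\sigma k}$. This ball is covered by at most $C e^{n \sigma k}$ sets of Euclidean diameter at most $1$, where $C$ depends only on $n$ and $M$. Their images under $F$ have hyperbolic diameter at most $1$.

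If $\theta$ and $\theta'$ make an angle $\varphi$, the distance $d$ between $\gamma_{\theta}(k)$ and $\gamma_{\theta'}(k)$ satisfies
\[ \sinh(d/2) = \sinh k \, \sin(\varphi/2). \]
So $d \leq 1$ implies $\varphi \leq C' e^{-k}$ for an absolute constant $C'$. Thus, for every $k$, the set $S_{M}$ is covered by at most $C e^{n\sigma k}$ sets of diameter at most $C' e^{-k}$. Its Hausdorff dimension is at most $n \sigma$, and the same holds for the countable union.
$\Box$

\subsection{A single ray}

The next estimate holds for every geodesic segment. Its proof uses the fact that a curve far from a geodesic makes slow progress along that geodesic.

\begin{thm} \label{thm:segment}
Let $\gamma : \RR \to \HH^{n}$ be a unit speed geodesic, let $I = [a, a+L]$ with $L>0$, and put
\[ A := \frac{1}{L} \int_{I} h(\gamma(u)) \, du. \]
Let $N$ be the set of points at distance at most $\operatorname{arccosh}(4A)$ from $\gamma$ whose nearest point on $\gamma$ lies in $\gamma([a - L/4, \, a + 5L/4])$. Then
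\[ A \, \max_{N} h \geq c_{n} \, L^{1 - 1/n}, \]
where $c_{n} > 0$ depends only on $n$.
\end{thm}
{\bf Proof}:
For $p \in \HH^{n}$, let $\delta(p)$ be the distance from $p$ to $\gamma$, and let $\gamma(\tau(p))$ be the nearest point. In Fermi coordinates,
\[ g = d\delta^{2} + \cosh^{2} \delta \, d\tau^{2} + \sinh^{2} \delta \; g_{S^{n-2}}. \]
Hence $|\nabla \tau| = 1/\cosh \delta$. The same formula gives
\begin{equation} \label{eqn:tube}
 \vol(N) \leq C_{n} A^{n-1} L,
\end{equation}
with $C_{n}$ depending only on $n$.

Let $B \subset \RR^{n}$ be the ball of radius $L/4$ centered at $0$. For $w \in B$, consider the translated curve
\[ \gamma^{w}(u) := F\big( x(\gamma(u)) + w \big), \qquad u \in I. \]
By Corollary~\ref{cor:coord}, the hyperbolic speed of $\gamma^{w}$ at time $u$ is at most $h(\gamma(u))$, and $\gamma^{w}(u)$ is within distance $L/4$ of $\gamma(u)$. Therefore
\[ |\tau(\gamma^{w}(u)) - u| \leq L/4. \]
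This has two consequences. First, $\tau$ increases by at least $L/2$ along $\gamma^{w}$. Second, if $\gamma^{w}(u) \notin N$, then $\cosh \delta > 4A$ at that point. So
\[ \frac{L}{2} \leq \int_{I} \frac{h(\gamma(u))}{\cosh \delta(\gamma^{w}(u))} \, du
   \leq \frac{L}{4} + \int_{I} {\bf 1}_{N}(\gamma^{w}(u)) \, h(\gamma(u)) \, du. \]

Now integrate over $w \in B$, writing $|\cdot|$ for Lebesgue measure. For fixed $u$, the set of $w$ with $\gamma^{w}(u) \in N$ lies in a translate of $x(N)$. Fubini's theorem gives
\[ \frac{L}{4} \, |B| \leq A L \, |x(N)|. \]
Since $g_{0} \leq h^{2} g$, we have $|x(N)| \leq (\max_{N} h)^{n} \vol(N)$. Together with (\ref{eqn:tube}), this yields
\[ \frac{\omega}{4n} \left( \frac{L}{4} \right)^{n} \leq C_{n} \, \big( A \max_{N} h \big)^{n} L, \]
which is the assertion.
$\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:sets} (a)}:
Let $Z = \gamma([0,\infty))$. If $H$ is unbounded on $Z$ there is nothing to prove, so assume $h \leq A_{0}$ on $Z$. Put $R := 1 + \operatorname{arccosh}(4 A_{0})$ and apply Theorem~\ref{thm:segment} with $I = [L, 2L]$. Then $A \leq A_{0}$ and $N \subset Z_{R}$. Hence
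\[ \sup_{Z_{R}} h \geq c_{n} A_{0}^{-1} L^{1-1/n} \]
for every $L$, and $H$ is unbounded on $Z_{R}$.
$\Box$

\medskip
\noindent
{\bf Remark}: Suppose that $f$ factors through a quotient of $\HH^{n}$ containing a closed geodesic. Then $|H|$ is periodic along a lift of that geodesic, and so is bounded on each tube around it. Theorem~\ref{thm:sets} (a) thus recovers this case of Nikolayevsky's theorem \cite{Ni}, with periodicity weakened to boundedness.

\subsection{Horospheres and connected sets}

Let $Z \subset \HH^{n}$ and $p \in Z$. A {\it chain} of length $\ell$ is a sequence $p = p_{0}, p_{1}, \ldots, p_{\ell}$ in $Z$ whose consecutive points are at distance at most $1$. Let $K(L)$ be the set of endpoints of chains of length at most $L$.

\begin{thm} \label{thm:chains}
If $H$ is bounded on $Z_{R}$ for every $R$, then
\[ \lim_{L \to \infty} L^{1-n} \vol \big( K(L)_{1} \big) = 0. \]
\end{thm}
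{\bf Proof}:
Let $A_{R} := \sup_{Z_{R}} h < \infty$. The geodesic segment between consecutive points of a chain lies in $Z_{1}$. Each point of $K(L)_{R}$ is joined to $K(L)$ by a segment in $Z_{R}$ of length less than $R$. So by (\ref{eqn:length}), $x(K(L)_{R})$ lies in the ball of radius $A_{1} L + A_{R} R$ centered at $x(p)$. For $R \geq 1$, Lemma~\ref{lem:expand} and Theorem~\ref{thm:volume} give
\[ e^{(n-1)(R-1)} \vol \big( K(L)_{1} \big) \leq \frac{\omega}{n-1} \, (A_{1} L + A_{R} R)^{n-1}. \]
Divide by $L^{n-1}$ and let $L \to \infty$ with $R$ fixed. The term containing $A_{R}$ disappears, and
\[ \limsup_{L \to \infty} L^{1-n} \vol \big( K(L)_{1} \big)
   \leq \frac{\omega}{n-1} \, A_{1}^{n-1} \, e^{-(n-1)(R-1)}. \]
Now let $R \to \infty$.
$\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:sets} (b) and (c)}:
In each case it suffices to show that the conclusion of Theorem~\ref{thm:chains} fails.

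For (b), choose horospherical coordinates with $Z = \{t = 0\}$ and $p = (0,0)$. For a positive integer $L$, the set $K(L)$ contains all points $(0,y)$ with $|y| \leq L$. So $K(L)_{1}$ contains $\{0 \leq t < 1, \ |y| \leq L\}$, whose volume is a fixed positive multiple of $L^{n-1}$.

For (c), the set of endpoints of chains is open and closed in $Z$, so it is all of $Z$. Given $q \in Z$, take a chain $p_{0}, \ldots, p_{L}$ from $p$ to $q$ of minimal length. By minimality, $p_{i}$ and $p_{j}$ are at distance greater than $1$ whenever $|i-j| \geq 2$. The discs of radius $1/2$ about $p_{0}, p_{2}, p_{4}, \ldots$ are therefore disjoint, and they lie in $K(L)_{1}$. Each has area at least $\pi/4$, so
\[ \vol\big(K(L)_{1}\big) \geq \pi L / 8. \]
Since $Z$ is unbounded, arbitrarily large $L$ occur.
$\Box$

\appendix
\section{Appendix: The exponent in Theorem~\ref{thm:volume}}

The proof of Theorem~\ref{thm:volume} is local. It shows equally that a cube of side $R$ in principal coordinates has hyperbolic volume $O(R^{n-1})$, even if the immersion is defined only near that cube. We check that this order is attained in $\RR^{2n}$, by a variant of the classical generalized pseudosphere.

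Choose a compact interval $J$ of positive length on which $(n-1) e^{2t} < 1/2$. Let $\beta : J \to \RR^{2}$ parametrize a circle of curvature $k \geq 1$ with speed $|\beta'| = \sqrt{1 - (n-1) e^{2t}}$. Define
\[ f(t,y) := \big( \beta(t), \; e^{t} \cos y_{1}, \; e^{t} \sin y_{1}, \; \ldots, \;
   e^{t} \cos y_{n-1}, \; e^{t} \sin y_{n-1} \big). \]
The induced metric is $dt^{2} + e^{2t} |dy|^{2}$. All mixed second derivatives of $f$ are tangential, so the normal bundle is flat and the coordinate directions are principal.

The $y_{j}$-curves have curvature $e^{-t}$ in $\RR^{2n}$ and geodesic curvature $1$. Their principal normals therefore satisfy $1 + |\eta_{j}|^{2} = e^{-2t}$. The $t$-curves are unit speed geodesics, with principal normal $f_{tt}$. Thus
\[ g_{0} = \lambda(t)^{2} \, dt^{2} + |dy|^{2}, \qquad
   \lambda = \sqrt{1 + |f_{tt}|^{2}} \geq k \, |\beta'|^{2} \geq k/2. \]
For every large $R$ we can choose $k$ so that $\int_{J} \lambda \, dt = R$. Then $J \times [0,R]^{n-1}$ is a cube of side $R$ for $g_{0}$, and its hyperbolic volume is
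\[ R^{n-1} \int_{J} e^{(n-1)t} \, dt. \]
So in codimension at least $n$, the volume of a coordinate cube has no uniform bound of the kind that underlies Hilbert's theorem.

\begin{thebibliography}{DOV}

\bibitem[Bo]{Bo} Bolotov, D. V.,
 {\it On an isometric immersion with a flat normal connection of the Lobachevskii space $L^{n}$ into the Euclidean space $\RR^{n+m}$},
 Math. Notes 82 (2007), 10--12.
\bibitem[Ca]{Ca} Cartan, \'{E}.,
 {\it Sur les vari\'{e}t\'{e}s de courbure constante d'un espace euclidien ou non-euclidien},
 Bull. Soc. Math. France 47 (1919), 125--160; 48 (1920), 132--208.
\bibitem[DOV]{DOV} Dajczer, M., Onti, C.-R. and Vlachos, Th.,
 {\it Isometric immersions with flat normal bundle between space forms},
 Arch. Math. 116 (2021), 577--583.
\bibitem[Gu]{Gu} Guimar\~{a}es, F.,
 {\it A proper real analytic isometric embedding of $\HH^{2}$ into $\RR^{4}$ and smooth isometric immersions of $\HH^{n}$ into $\RR^{2n}$},
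 arXiv:2612.45043.
\bibitem[Hi]{Hi} Hilbert, D.,
 {\it Ueber Fl\"{a}chen von constanter Gaussscher Kr\"{u}mmung},
 Trans. Amer. Math. Soc. 2 (1901), 87--99.
\bibitem[Mo]{Mo} Moore, J. D.,
 {\it Isometric immersions of space forms in space forms},
 Pacific J. Math. 40 (1972), 157--166.
\bibitem[Ni]{Ni} Nikolayevsky, Y.,
 {\it Non-immersion theorem for a class of hyperbolic manifolds},
 Differential Geom. Appl. 9 (1998), 239--242.
\bibitem[Pe]{Pe} Pedit, F.,
 {\it A non-immersion theorem for spaceforms},
 Comment. Math. Helv. 63 (1988), 672--674.
\bibitem[Xa]{Xa} Xavier, F.,
 {\it A non-immersion theorem for hyperbolic manifolds},
 Comment. Math. Helv. 60 (1985), 280--283.

\end{thebibliography}
\end{document}
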